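\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\PP{\mathbb{P}}
\def\cX{\mathcal{X}}\def\cY{\mathcal{Y}}\def\cD{\mathcal{D}}\def\cO{\mathcal{O}}
\def\ord{\operatorname{ord}}\def\Aut{\operatorname{Aut}}

\begin{document}

\title{Polynomials with acyclic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homology plane is a smooth complex algebraic surface with the integral homology of a point. We prove that the general fiber of a polynomial in three variables is never a homology plane of log general type. More generally, a smooth contractible affine threefold fibered over the line by such surfaces either is a product or has non-negative logarithmic Kodaira dimension. The proof uses the log minimal model program for threefolds, the logarithmic Bogomolov-Miyaoka-Yau inequality and $\C^*$-actions.
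\end{abstract}

\maketitle

\section{Main result}

We work over $\C$ and write $\kappa$ for the logarithmic Kodaira dimension. A variety is \emph{acyclic} if it has the integral homology of a point. A smooth acyclic surface is a \emph{homology plane}.

For plane curves, trivial homology strongly restricts the embedding. Koras and Palka \cite{KP} proved that a homology line in $\PP^2$ is Cremona equivalent to a line. In $\C^2$ the first step was the theorem of Gutwirth \cite{Gut}, reproved by Nagata: a polynomial whose general fibers are acyclic is a coordinate. The theorems of Abhyankar-Moh \cite{AM}, Suzuki \cite{Suz} and Lin-Zaidenberg \cite{LZ} then described all irreducible acyclic curves.

One dimension higher the fibers themselves vary widely. A homology plane is $\C^2$, or has $\kappa=1$, or is of log general type \cite{Fuj}. Kaliman \cite{Kal} proved that a polynomial on $\C^3$ with general fiber $\C^2$ is a coordinate. The surfaces with $\kappa=1$ are classified \cite{GM}, and they do appear as general fibers. For instance, for coprime $k>l\geq 2$ the non-zero fibers of
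$$\big((xz+1)^k-(yz+1)^l\big)/z$$
are contractible with $\kappa=1$ \cite{tDP}; see also \cite{KML}. The surfaces of log general type, the first of which was found by Ramanujam \cite{Ram}, have not been classified. We settle the problem of general fibers for all of them.

\begin{theorem}\label{thm:C3}
If the general fibers of a polynomial $f\colon\C^3\to\C$ are acyclic then they are not of log general type. Consequently, either $f$ is a coordinate or its general fibers have $\kappa=1$.
\end{theorem}

In terms of embeddings this gives the following.

\begin{corollary}\label{cor:two}
If two closed homology planes in $\C^3$ are disjoint then neither of them is of log general type.
\end{corollary}

Theorem \ref{thm:C3} is a special case of a result on contractible threefolds.

\begin{theorem}\label{thm:W}
Let $W$ be a smooth contractible affine threefold and let $f\colon W\to\C$ be a regular function whose general fibers are homology planes of log general type. Then the general fibers are all isomorphic to one surface $S$, and exactly one of the following holds:
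\begin{enumerate}[(a)]
\item $W\cong S\times\C$ and $f$ is the projection,
\item $\kappa(W)\geq 0$.
\end{enumerate}
\end{theorem}

Both cases occur for every contractible $S$ of log general type. For (b) take the deformation of $S$ to the tangent plane at a point, which is tom Dieck's hyperbolic modification (see \cite{Za2}).

The plan, first isotriviality and then a $\C^*$-action, is that of Lin and Zaidenberg for curves. Their proof of isotriviality relies on Euler characteristics of fibers jumping in one direction only, which fails for families of surfaces. In Section \ref{sec:general} we pass instead to stable limits of the fibers. The logarithmic Bogomolov-Miyaoka-Yau inequality shows that each limit is irreducible. The Euler characteristic count behind this is of the kind used by Ohno \cite{Ohn} for degenerations of surfaces of Kodaira dimension zero. Acyclicity then shows that the limit is normal: a degenerate cusp would give a class in $H_2$ of the general fiber, and a double curve would give a class in $H_1$ modulo $2$. It follows that the relative log canonical divisor has volume zero, so the family is isotrivial. For fibers $\C^2$ the corresponding step is due to Kaliman and Zaidenberg \cite{KZ}, and for our fibers it is predicted by the rigidity conjecture of Flenner and Zaidenberg \cite{FZ}.

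In Section \ref{sec:special} we assume $\kappa(W)=-\infty$ and construct a $\C^*$-action near each special fiber. These actions produce a morphism from $W$ to a finite quotient of $S$, and a theorem of Koras and Russell \cite{KR} leaves only the product.

Our results concern general fibers, or two fibers. They do not decide whether a homology plane of log general type can be the only acyclic fiber of a polynomial on $\C^3$, so the embedding problem for a single such surface is not settled here.

\tableofcontents

\section{Preliminaries}

We use the terminology of \cite{KM} for the minimal model program. The topological Euler characteristic is denoted by $\chi$. A \emph{logarithmic form} on a smooth variety is a section of some multiple $k(K+D)$, $k>0$, on an snc completion with boundary $D$. Equivalently, it is a regular $k$-canonical form whose order along every divisorial valuation is at least $-k$.

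\subsection{Homology planes}

We recall the known results we need. A homology plane is affine \cite{Fuj} and rational \cite{GS}. The boundary of an snc completion is a tree of rational curves, and its components freely generate the Picard group (see \cite[\S2]{Za2}). By \cite{Za1} and \cite{MT},
\begin{equation}\label{eq:nolines}
\text{a homology plane of log general type contains no curve isomorphic to }\C.
\end{equation}

\begin{lemma}[{\cite[Theorem 0.1]{Lan}}]\label{lem:BMY}
Let $(V,\Delta)$ be a projective log canonical surface pair with $\Delta$ reduced and $K_V+\Delta$ nef. Let $V^\circ$ be the set of klt points of $V\setminus\Delta$. Then $3\chi(V^\circ)\geq (K_V+\Delta)^2$.
\end{lemma}

The cited theorem gives this for the orbifold Euler characteristic, which is at most $\chi(V^\circ)$. Its effectivity assumption holds by abundance for surfaces.

\begin{theorem}[\cite{KR}]\label{thm:KR}
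Let $Q$ be a normal contractible affine surface with at most quotient singularities. If a resolution of $Q$ has $\kappa=-\infty$ then so does the smooth locus of $Q$.
\end{theorem}

Let $S$ be a homology plane of log general type. Run the log minimal model program on an snc completion of $S$. Let $(V,D)$ be the resulting dlt pair and $(Y,D_Y)$ its log canonical model. A point of $D$ is \emph{special} if it is a node of $D$ or a singular point of $V$. A component of $D$ is \emph{branching} if it contains at least three special points.

\begin{lemma}\label{lem:plane}
With the above notation:
\begin{enumerate}[(i)]
\item $V\setminus D=Y\setminus D_Y=S$. In particular, $\Aut S=\Aut(Y,D_Y)$ is finite.
\item $D$ is a tree of smooth rational curves. A non-branching component contains two nodes of $D$ and no singular point of $V$. The non-branching components have a negative definite intersection matrix.
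\item $D$ has at least two components.
\item An automorphism of $S$ of prime order has exactly one fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(V',D')$ be a pair in the program with $V'\setminus D'=S$. Suppose a curve $C\not\subset D'$ satisfies $C^2<0$ and $(K_{V'}+D')\cdot C\leq 0$. Then $(K_{V'}+D'+C)\cdot C<0$, so $C$ is rational and the different on its normalization has degree less than $2$. By inversion of adjunction the different has coefficient at least $1$ at every point lying over $C\cap D'$ or over a singular point of $C$. Since $S$ is affine, $C$ meets $D'$. Hence $C\cap S\cong\C$, contrary to \eqref{eq:nolines}. So only boundary curves are contracted on the way to $Y$. The boundary is connected and is not negative definite, so its image remains a connected curve.

(ii) By adjunction, a component contracted by the program meets at most one other component, so $D$ is a tree. For a component $D_i$, the number $(K_V+D)\cdot D_i+2$ is a sum over its special points, in which a node contributes $1$ and a singular point less than $1$. Because $K_V+D$ is nef, a non-branching $D_i$ contains two nodes and satisfies $(K_V+D)\cdot D_i=0$. Because $K_V+D$ is big, the Hodge index theorem gives the last statement.

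(iii) If $D$ is irreducible then $K_V+D\sim aD$ for an integer $a$, and $a\geq 1$ by bigness. Then $h^0(K_V)>0$. This is impossible, because $V$ is a rational surface with rational singularities.

(iv) Let $p$ be the order. The fixed set is smooth, and it is $\Z/p$-acyclic by Smith theory. So it is a point or a copy of $\C$, and \eqref{eq:nolines} applies.
\end{proof}

\subsection{Degenerations}

Let $B$ be a smooth projective curve. By a \emph{model} we mean a projective morphism $\pi\colon\cX\to B$ from a $\Q$-factorial threefold, with fibers $X_b$, together with a reduced horizontal divisor $\cD$, such that:
\begin{itemize}
\item $(\cX,\cD)$ is dlt and $(\cX,\cD+X_b)$ is log canonical for every $b\in B$,
\item $X_b\setminus\cD$ is smooth for general $b$.
\end{itemize}

Fix $b\in B$ and a local coordinate $t$ at $b$. For $y\in X_b$ let $M_y$ be the Milnor fiber of $t$ at $y$ and put $e(y)=\chi(M_y\setminus\cD)$. The function $e$ is constructible, and its integral with respect to $\chi$ is the Euler characteristic of a general fiber of $\cX\setminus\cD$ \cite{Ver}. Thus, if $e$ differs from the indicator function $1_Z$ of a constructible set $Z\subset X_b$ only at finitely many points, then for general $t$
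\begin{equation}\label{eq:euler}
\chi(X_t\setminus\cD)=\chi(Z)+\sum_{y\in X_b}\big(e(y)-1_Z(y)\big).
\end{equation}

\begin{lemma}\label{lem:local}
Let $(\cX,\cD)$ be a model and let $y\in X_b$.
\begin{enumerate}[(i)]
\item If $y\notin\cD$ and $X_b$ is normal at $y$ then $e(y)\geq 1$, with equality if $X_b$ is smooth at $y$.
\item If $y\in\cD$ then the germ $(\cX,y)$ has a finite Galois cover, \'etale over the smooth locus, of one of two types:
\begin{enumerate}[(A)]
\item the cover is smooth, and $t$ together with equations of the preimages of the components of $\cD$ is part of a system of coordinates;
\item the cover is $\{uv=h(z,t)\}$, the preimage of $\cD$ is $\{z=0\}$, $h(0,0)=0$ and $h(0,t)\not\equiv0$.
\end{enumerate}
All but finitely many points of $\cD\cap X_b$ are of type (A), and for them $e(y)=0$. For type (B) we have $e(y)\geq0$, and if $e(y)=0$ then one can take $h=t^k$.
\item If $(\cX,\cD+X_b)$ is dlt and $y\notin\cD$ lies on at least two components of $X_b$ then $e(y)=0$.
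\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Milnor fiber is a connected Stein surface, and $b_1(M_y)=0$ by \cite{GrS}.

(ii) Composing index one covers we get an abelian cover $\widetilde\cX$, \'etale in codimension one, on which the preimages of the components of $\cD$ are Cartier. It is \'etale over the smooth locus, so $\chi(M_y\setminus\cD)$ is multiplied by its degree. By \cite[5.20]{KM}, $\widetilde\cX$ is klt, hence Cohen-Macaulay. The preimage $H=\{z=0\}$ of a component of $\cD$ is normal, because $(\widetilde\cX,H)$ is plt.

By adjunction, the fiber and the remaining components of $\cD$ cut out on $H$ a sum of Cartier divisors which is a log canonical boundary. This curve is smooth or has a node \cite[4.15]{KM}. If two components of $\cD$ pass through $y$ then the two branches of the node are smooth Cartier divisors. Then $H$ and $\widetilde\cX$ are smooth and we have type (A). Assume only one component passes through $y$. The map $(z,t)\colon\widetilde\cX\to\C^2$ is flat. If its central fiber is smooth, we have type (A). Otherwise the map is a deformation of a node, so $\widetilde\cX=\{uv=h(z,t)\}$, and $h(0,t)\not\equiv0$ because $H$ is normal.

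For type (A) the preimage of $M_y\setminus\cD$ is homotopy equivalent to a circle or a torus. For type (B) project it to the $z$-line. The fibers are annuli, except over the zeros of $h(\cdot,t)$, where they are contractible. So its Euler characteristic is the number of those zeros which tend to $0$ with $t$; none of them equals $0$. This number vanishes only if $h$ is a unit times a power of $t$, and the unit can be absorbed into $u$.

(iii) A dlt pair is snc at a point lying on three components. For two components, make both Cartier as in (ii). One cuts out on the other a plt boundary, that is, a smooth Cartier curve. So the cover is smooth with $t=x_1x_2$, and $e(y)=0$.
\end{proof}

\subsection{$\C^*$-actions}\label{ssec:actions}

Let $\C^*$ act on a smooth acyclic affine variety $U$. A function $g$ has \emph{weight} $w$ if $g(\lambda x)=\lambda^wg(x)$. The fixed set $\Phi$ is smooth, and it is acyclic by Smith theory, in particular non-empty and connected. Let $r$ be the number of positive weights on the tangent space at a point of $\Phi$. We use the following facts from \cite{BB}.

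The set $U^+$ of points $x$ for which $\lim_{\lambda\to0}\lambda x$ exists is closed. The limit makes it a locally trivial bundle over $\Phi$. The fiber $U^+_o$ over $o\in\Phi$ is equivariantly isomorphic to $\C^r$ with positive weights. The set $U^-$ of points for which $\lim_{\lambda\to\infty}\lambda x$ exists is closed, smooth and irreducible of codimension $r$. Functions of positive weight vanish on $U^-$, and those of negative weight vanish on $U^+$.

\section{General fibers}\label{sec:general}

In this section we prove the first assertion of Theorem \ref{thm:W}. No assumption on the topology of the total space is needed.

\begin{proposition}\label{prop:isotrivial}
Let $f$ be a morphism from a smooth threefold to a curve whose general fibers are homology planes of log general type. Then there are a homology plane $S$, a subgroup $G\subset\Aut S$, a dense open subset $B^\circ$ of the curve and a connected \'etale $G$-cover $\widetilde B\to B^\circ$, such that $f^{-1}(B^\circ)\cong(S\times\widetilde B)/G$ over $B^\circ$.
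\end{proposition}

\begin{proof}
Choose an snc completion of the generic fiber. After a finite base change all components of its boundary are geometrically irreducible. Apply semistable reduction and the relative log minimal model program \cite[Chapter 7]{KM}. After a further base change we obtain a model $\pi\colon(\cX,\cD)\to B$ for which all pairs $(\cX,\cD+X_b)$ are dlt and
$$A=K_{\cX/B}+\cD$$
is nef over $B$. Its general fiber is a pair $(V,D)$ as in \ref{lem:plane}, so $S_t=X_t\setminus\cD$ is a fiber of $f$. The special points of the general fibers sweep out sections of $\pi$. By log abundance \cite{KMM} there is a relative log canonical model $\cX\to\cY$.

\begin{claim}
Every fiber $X_b$ has exactly one component which is not contracted by $\cX\to\cY$.
\end{claim}

\begin{proof}
Let $F_1,\ldots,F_n$ be the components of $X_b$. They are normal and $A|_{F_i}=K_{F_i}+\Delta_i$, where $\Delta_i$ is the reduced curve cut out by $\cD$ and the other components. There is no fractional part, because $X_b$ is reduced and Cartier. Put $F_i^\circ=F_i\setminus\Delta_i$. By \ref{lem:local} and \eqref{eq:euler},
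$$1=\chi(S_t)\geq\sum_i\chi(F_i^\circ).$$
By \ref{lem:BMY}, $3\chi(F_i^\circ)\geq A^2\cdot F_i\geq0$. So $A^2\cdot F_i>0$ for at most one $i$. Such an $i$ exists, because $\sum_iA^2\cdot F_i=(K_V+D)^2>0$.
\end{proof}

Let $R$ be the sum of all contracted components of all fibers. Run the minimal model program for $K_\cX+\cD+\frac12R$ over $\cY$. Its steps are $A$-trivial and $R$-negative, so they do not affect the general fiber. By the negativity lemma they contract all of $R$. We replace $\cX$ with the result. It is again a model, $A$ is still a pullback from $\cY$, and now all fibers are reduced and irreducible.

The components $\cD_i$ of $\cD$ generate the divisor class group of the generic fiber. Therefore
\begin{equation}\label{eq:A}
A\sim\sum_i a_i\cD_i+\pi^*\Lambda
\end{equation}
for some integers $a_i$ and some divisor $\Lambda$ on $B$. In particular, over a neighborhood of any $b\in B$ the relative dualizing sheaf of $\cX\setminus\cD$ has a generator $\omega$. So $X_b\setminus\cD$ is Gorenstein and semi log canonical. By \cite[4.21]{KSB} its non-normal points are normal crossing points, pinch points and degenerate cusps.

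\begin{claim}
$X_b\setminus\cD$ has no degenerate cusps.
\end{claim}

\begin{proof}
Suppose $y$ is one. On the normalization of $X_b$ the conductor has a node over $y$. Take a log resolution of $(\cX,X_b)$ and consider the form $\omega\wedge dt/t$ on it. It has a simple pole along the proper transform of $X_b$. Its residue has simple poles along a chain of curves joining the two branches of that node. Hence over $y$ there is a point lying on three polar components.

Choose coordinates at this point, such that $x_0=0$ is the proper transform of $X_b$ and $t=x_0x_1^{m_1}x_2^{m_2}$. On the nearby fibers
$$\omega=g\,\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2},\qquad g(0)\neq0.$$
The torus $|x_1|=|x_2|=\delta$ in the fiber over $t$ gives a $2$-cycle in $S_t$. The integral of the closed form $\omega$ over it tends to $(2\pi i)^2g(0)$ as $t\to0$. But $H_2(S_t)=0$; a contradiction.
\end{proof}

Let $\Gamma$ be the non-normal locus of $X_b$. It is empty or a curve. Since $(\cX,\cD+X_b)$ is log canonical, no component of $\Gamma$ lies in $\cD$.

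\begin{claim}
The function $e$ vanishes on $\Gamma\cup(\cD\cap X_b)$. Near each point of $\Gamma\setminus\cD$ we have $\cX=\{uv=t^k\}\subset\C^4_{u,v,z,t}$ for some $k\geq1$.
\end{claim}

\begin{proof}
At a normal crossing point $\cX=\{uv=h(z,t)\}$, where $t$ divides $h$. As in \ref{lem:local}(ii), $e$ counts the zeros of $h(\cdot,t)$. So $e\geq0$, with equality exactly when one can take $h=t^k$. This is the case at all but finitely many points.

At a pinch point $\cX=\{u^2=g(v,z,t)\}$ with $g(v,z,0)=zv^2$. The Milnor fiber is a double cover of a ball branched along a smooth curve $C$, so $e=2-\chi(C)$. One boundary circle of $C$ is close to $\{z=0\}$. The others are close to $\{v=0\}$, and each of them links the first one positively. Since every component of $C$ has a boundary and the components are disjoint, $C$ is connected. Hence $e\geq1$.

Let $Z$ be the set of normal klt points of $X_b\setminus\cD$. By the above and \ref{lem:local}, formula \eqref{eq:euler} applies and all terms of its sum are non-negative. On the normalization of $X_b$, the conductor and the preimage of $\cD$ form a reduced log canonical boundary. The corresponding log canonical divisor is the pullback of $A$, so it is nef and big. By \ref{lem:BMY}, $\chi(Z)\geq1=\chi(S_t)$. Thus every term of the sum vanishes. In particular, there are no pinch points outside $\cD$.
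\end{proof}

\begin{claim}
$X_b$ is normal.
\end{claim}

\begin{proof}
Suppose $\Gamma\neq\emptyset$. At a point of type (A) the fiber is a quotient of a smooth germ, so it is normal. Hence the points of $\Gamma\cap\cD$ are of type (B), with $h=t^k$ by Claim 3. So $\Gamma$ is covered by finitely many charts $\{uv=t^k\}$, taken modulo finite groups at the points of $\cD$. In each chart $\Gamma$ is the $z$-axis, and the groups act freely on the preimage of $S_t$.

The divisors of $u$ and $v$ are $k$ times the two branches of the central fiber. So a change of charts or a deck transformation multiplies $u$ and $v$ by units and possibly interchanges them. Thus $\log|u/v|$ is well defined up to sign and up to adding a smooth function. By averaging and a partition of unity we obtain a function $\rho$ near $\Gamma$, defined for $t\neq0$ up to sign, which in every chart equals $\log|u/v|$ plus a smooth function.

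For small $t\neq 0$ the zeros of $\rho$ on $X_t$ lie where $|u|$ and $|v|$ are both comparable to $|t|^{k/2}$. There the derivative of $\rho$ with respect to $\log|u|$, with $z$ and $t$ fixed, is close to $2$. So $N=\{\rho=0\}\cap S_t$ is a smooth real hypersurface, closed in $S_t$, which approaches $\Gamma$ as $t\to0$.

The surface $X_b$ is irreducible, so its two branches at a general point of $\Gamma$ can be joined by a path in the smooth locus of $X_b\setminus\cD$. Move this path to $S_t$ and close it up by an arc across the annulus $\{uv=t^k,\ z=\mathrm{const}\}$. The resulting loop meets $N$ once, transversally. Hence $H_1(S_t,\Z/2)\neq0$; a contradiction.
\end{proof}

By Claim 4, $\cX$ is smooth at all but finitely many points of $X_b$. So the local covers in \ref{lem:local}(ii) are \'etale over $X_b\setminus\{y\}$, and their central fibers cannot be $\{uv=0\}$. By Claim 3, all points of $\cD$ are therefore of type (A). The Galois group of the cover fixes $t$. Linearizing its action we see that the family $(\cX,\cD)\to B$ is analytically locally trivial at every point of $\cD$. In particular, each $\cD_i$ is a $\PP^1$-bundle over $B$, and the special points form disjoint sections of it. We call them \emph{special sections}.

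\begin{claim}
Every special section of every $\cD_i$ has self-intersection zero in $\cD_i$.
\end{claim}

\begin{proof}
Two disjoint sections of a $\PP^1$-bundle have opposite self-intersections. This proves the claim for branching components, which have at least three special sections.

By \ref{lem:plane}(ii), every other component belongs to a chain $\cD_0,\ldots,\cD_{r+1}$ in which exactly the two ends are branching. The threefold $\cX$ is smooth along $\cD_1,\ldots,\cD_r$. Put $s_j=\cD_j\cap\cD_{j+1}$. For $1\leq j\leq r$ let $n_j$ be the self-intersection of $s_{j-1}$ in $\cD_j$, and put $n_0=n_{r+1}=0$. Then $s_j$ has self-intersection $-n_j$ in $\cD_j$ and $n_{j+1}$ in $\cD_{j+1}$. So
$$\cD_j\cdot s_{j-1}=-n_{j-1}\quad\text{and}\quad\cD_j\cdot s_j=n_{j+1}.$$
Let $D_j\subset V$ be a general fiber of $\cD_j$. On $\cD_j$ we have $s_{j-1}\equiv s_j+n_jD_j$. Intersecting with $\cD_j$ we get
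$$n_{j-1}+n_jD_j^2+n_{j+1}=0,\qquad j=1,\ldots,r.$$
The chain $D_1+\ldots+D_r$ is negative definite, so all $n_j$ vanish.
\end{proof}

By \ref{lem:plane}(iii) there is a section of the form $s=\cD_i\cap\cD_j$. By Claim 5 it has intersection number zero with every component of $\cD$. By adjunction $A\cdot s=\deg K_{s/B}=0$. Now \eqref{eq:A} gives $\deg\Lambda=0$.

By adjunction again, $A|_{\cD_i}$ is the sum of $K_{\cD_i/B}$ and a combination of special sections. By Claim 5 all these classes are numerically proportional to one section of square zero. So $A^2\cdot\cD_i=0$ for all $i$, and
$$A^3=\sum_ia_i\,A^2\cdot\cD_i=0.$$

Consider a family of stable pairs over a smooth projective curve with log canonical generic fiber. If its general fibers are not all isomorphic then its relative log canonical divisor is nef and big \cite[Proposition 2.15]{PX}. Applying this to $\cY\to B$, we infer that the log canonical models of the general fibers of $f$ are isomorphic to a fixed pair $(Y,D_Y)$. Over a dense open subset $B^\circ$ of the original curve, their isomorphisms with $(Y,D_Y)$ form a torsor under the finite group $\Aut(Y,D_Y)$. Let $\widetilde B$ be a connected component of this torsor and $G$ its stabilizer. By \ref{lem:plane}(i) the proposition holds with $S=Y\setminus D_Y$.
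\end{proof}

\section{Special fibers}\label{sec:special}

Let $f\colon W\to\C$ be as in Theorem \ref{thm:W}, and let $S$, $G$ and $\widetilde B\to B^\circ\subset\C$ be given by \ref{prop:isotrivial}. Shrinking $B^\circ$ we may assume that $B^\circ\neq\C$. Put $W^\circ=f^{-1}(B^\circ)$ and $E_c=f^{-1}(c)$.

\begin{lemma}\label{lem:fibers}
Let $c\in\C\setminus B^\circ$.
\begin{enumerate}[(i)]
\item The fiber $E_c$ is non-empty, reduced and irreducible. Its cohomology with compact supports vanishes in all degrees other than $4$.
\item If $\alpha$ is a $G$-invariant $k$-canonical logarithmic form on $S$ then
$$\beta_c=\alpha\otimes\Big(\frac{df}{f-c}\Big)^{k}$$
is a logarithmic form on $W\setminus E_c$. In particular, if $\kappa(W)=-\infty$ and $\alpha\neq0$ then $\beta_c$ has a pole along $E_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $W$ is acyclic, $\cO(W)$ is factorial and its units are constant. So $f$ is surjective. A prime factor of $f-c$ is invertible on the general fibers, hence constant on them, hence a polynomial in $f$. Thus $f-c$ is prime.

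The variety $W^\circ$ has the homology of $B^\circ$, so $H_j(W,W^\circ)=0$ for $j\neq2$. By duality this group is the cohomology with compact supports of $W\setminus W^\circ$ in degree $6-j$.

(ii) The form $\beta_c$ is logarithmic on $S\times\widetilde B$ and $G$-invariant, so it is a logarithmic form on $W^\circ$. For $c'\in\C\setminus B^\circ$ other than $c$ we have $\beta_c=\big(\frac{f-c'}{f-c}\big)^k\beta_{c'}$. Since $\beta_{c'}$ has order at least $-k$ along $E_{c'}$, the form $\beta_c$ is regular there. If it is regular along $E_c$ as well then it is a logarithmic form on $W$.
\end{proof}

Let $\psi\colon W^\circ\to S/G$ be induced by the projection $S\times\widetilde B\to S$.

\begin{proposition}\label{prop:special}
Assume $\kappa(W)=-\infty$ and let $c\in\C\setminus B^\circ$. Then $\psi$ extends to a morphism along $E_c$, and one of the following holds:
\begin{enumerate}[(i)]
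\item the cover $\widetilde B\to B^\circ$ has trivial monodromy around $c$, and $W$ is the product family with fiber $S$ over an \'etale neighborhood of $c$;
\item $\psi(E_c)$ is a point.
\end{enumerate}
\end{proposition}

\setcounter{claim}{0}
\begin{proof}
We may assume $c=0$. Put $E=E_0$. Let $\sigma\in G$ be the monodromy around $0$ and let $m$ be its order. Put
$$U^\circ=(S\times\C^*)/\langle\sigma\rangle,$$
where $\sigma$ multiplies the coordinate $s$ of $\C^*$ by a suitable primitive $m$-th root of unity. The function $t=s^m$ makes $U^\circ$ a family over $\C^*$. Over a punctured \'etale neighborhood of $0$ this family is isomorphic to $W^\circ$, because the two covers have the same local monodromy.

By \'etale descent for affine morphisms we can glue $U^\circ$ to $W$ over that neighborhood. We obtain a smooth affine threefold $U$ with a function $t$, such that $t^{-1}(\C^*)=U^\circ$ and such that $(U,t)\cong(W,f)$ over an \'etale neighborhood of $0$. In particular, $t^{-1}(0)=E$.

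The threefold $U$ is acyclic. Indeed, $U^\circ$ has the homology of a circle. By \ref{lem:fibers}(i) and duality, $H_*(U,U^\circ)$ is $\Z$ in degree $2$ and zero otherwise. Since $E$ is a reduced fiber, the map $H_2(U,U^\circ)\to H_1(U^\circ)$ is an isomorphism.

The group $\C^*$ acts effectively on $U^\circ$ by $s\mapsto\lambda s$. The function $t$ has weight $m$, and the group $\mu_m$ of $m$-th roots of unity acts on $t^{-1}(1)\cong S$ as $\langle\sigma\rangle$.

\begin{claim}
The action extends to $U$.
\end{claim}

\begin{proof}
Choose a non-zero $G$-invariant $k$-canonical logarithmic form $\alpha$ on $S$. The form $\beta=\alpha\otimes(dt/t)^k$ is a $\C^*$-invariant logarithmic form on $U^\circ$. By \ref{lem:fibers}(ii) it has a pole along $E$.

Fix an snc completion of $U^\circ$. For a divisorial valuation $v$ let $a(v)\in\Z_{\geq0}$ be its log discrepancy with respect to the reduced boundary. The order of $\beta$ along $v$ is at least $k(a(v)-1)$. So $\beta$ can have a pole along $v$ only if $a(v)=0$. Such valuations are monomial along strata of the boundary, so there are countably many of them.

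The group $\C^*$ permutes the valuations along which $\beta$ has a pole. Hence the stabilizer of $\ord_E$ has countable index, so it is infinite and therefore Zariski dense. It preserves the subring
$$\cO(U)=\{g\in\cO(U^\circ):\ord_Eg\geq0\}.$$
It follows that the whole group $\C^*$ preserves this subring.
\end{proof}

We now use the notation of Subsection \ref{ssec:actions}. Note that $\Phi\subset U^-\subset E$.

\begin{claim}
At every point $o\in\Phi$ we have $dt\neq0$.
\end{claim}

\begin{proof}
Assume $m=1$ and suppose $dt=0$ at $o$. A function of weight $1$ on $U_o^+\cong\C^r$ is linear, so $t$ vanishes on $U_o^+$. Thus $E$ contains the smooth closed subvarieties $U_o^+$ and $U^-$, of dimensions $r$ and $3-r$. One of them is a surface, so it equals $E$. Then $E$ is smooth. Since it is a reduced fiber, $dt\neq0$ along $E$; a contradiction.

Assume $m>1$ and let $p$ be a prime factor of $m$. By Smith theory the fixed set $L$ of $\mu_p$ in $U$ is smooth and connected. It contains $o$. By \ref{lem:plane}(iv) it meets $t^{-1}(1)$ in a single point. This point, being unique, is fixed by $\mu_m$. So $L$ is the closure of one orbit, and $t$ maps this orbit isomorphically onto $\C^*$. Hence $t$ is a local coordinate on $L$ at $o$.
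\end{proof}

\begin{claim}
$E=U^-$, and $\Phi$ is either a point or $E$.
\end{claim}

\begin{proof}
By Claim 2, the restriction of $t$ to $U_o^+\cong\C^r$ is a weighted homogeneous polynomial with a non-zero linear part. The weights are positive, so it is a coordinate. Then $U_o^+\cap t^{-1}(1)\cong\C^{r-1}$ is a closed subvariety of $S$, and \eqref{eq:nolines} gives $r=1$. So $U^-$ is a surface and equals $E$.

Moreover, $t$ is a coordinate on every fiber of $U^+\to\Phi$. So $\Phi$ is isomorphic to the closed subvariety $U^+\cap t^{-1}(1)$ of $S$. Since $\Phi$ is smooth and acyclic, \eqref{eq:nolines} shows that it is not a curve.
\end{proof}

By Claim 3, every function of positive weight on $U$ is divisible by $t$. An element of $\cO(S)^\sigma$ is a function of weight zero on $U^\circ$. Write it as $g/t^j$ with $g\in\cO(U)$ and with $j\geq0$ minimal. Then $g$ has weight $jm$, so $j=0$. Hence $\cO(S)^\sigma$ is the ring of invariants of $\cO(U)$. In particular the functions from $\cO(S)^G$ are regular along $E$, so $\psi$ extends.

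If $\Phi$ is a point then invariant functions are constant on $U^-=E$, which gives (ii). If $\Phi=E$ then $U^+=U$, so there are no non-zero functions of negative weight. Dividing repeatedly by $t$ we get $\cO(U)=\cO(S)^\sigma[t]$. Since the action is effective, $m=1$. So $U=S\times\C$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The general fibers are isomorphic by \ref{prop:isotrivial}. Since $\kappa(S\times\C)=-\infty$, the two cases exclude each other. Assume $\kappa(W)=-\infty$. By \ref{prop:special} we have a morphism $\psi\colon W\to Q=S/G$.

By \ref{lem:plane}(iv), $G$ acts freely outside a finite subset of $S$. So $Q$ has quotient singularities and its smooth locus $Q_0$ is of log general type. Over $Q_0$ the map $W^\circ\to Q$ is a fiber bundle with the connected fiber $\widetilde B$. Since $Q$ is normal, $\pi_1(Q_0)\to\pi_1(Q)$ is onto. Therefore $\pi_1(W)\to\pi_1(Q)$ is onto, so $Q$ is simply connected. Being a finite quotient of $S$, the surface $Q$ is $\Q$-acyclic. Being affine, it has the homotopy type of a $2$-complex. It follows that $Q$ is contractible. By \ref{thm:KR}, a resolution $Q'\to Q$ carries a non-zero logarithmic form. Let $\alpha$ be its pullback to $S$. It is regular outside a finite set, hence everywhere, and it is a $G$-invariant logarithmic form.

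Suppose $\psi(E_c)$ is a point for some $c\in\C\setminus B^\circ$. Near a general point of $E_c$ the map $\psi$ lifts to $Q'$, and the image of $E_c$ in $Q'$ has dimension at most one. Let $x,y$ be the pullbacks of local coordinates on $Q'$. Then $dx\wedge dy$ restricts to zero on $E_c$, so the form $dx\wedge dy\wedge df/(f-c)$ has zero residue along $E_c$ and is regular there. Locally $\alpha=g\,(dx\wedge dy)^k$ with $g$ regular, so $\beta_c$ is regular along $E_c$. This contradicts \ref{lem:fibers}(ii).

Thus \ref{prop:special}(i) holds for every $c\in\C\setminus B^\circ$. The group $G$ is generated by the local monodromies, so it is trivial. The morphism $(\psi,f)\colon W\to S\times\C$ is then an isomorphism \'etale locally over $\C$, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C3}]
Suppose the general fibers are of log general type. Since $\kappa(\C^3)=-\infty$, Theorem \ref{thm:W} gives $\C^3\cong S\times\C$. Then $S$ is dominated by a general plane in $\C^3$, so $\kappa(S)=-\infty$; a contradiction. The general fibers therefore have $\kappa=1$ or are isomorphic to $\C^2$, and in the latter case $f$ is a coordinate by \cite{Kal}.
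\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Let $f$ and $g$ be reduced equations of the two surfaces. Units on a homology plane are constant, so $f$ divides $g-a$ and $g$ divides $f-b$ for some $a,b\in\C^*$. Comparing degrees we see that the surfaces are the fibers $f^{-1}(0)$ and $f^{-1}(b)$. Put $B=\C\setminus\{0,b\}$. By the Gysin sequence, $f^{-1}(B)\to B$ induces an isomorphism on homology.

We show that the general fibers are acyclic. Let $\Bbbk$ be any field and let $K$ be the cone of $\Bbbk_B\to Rf_*\Bbbk$ on $B$. Then $K$ has no hypercohomology. A perverse sheaf on an affine curve has hypercohomology only in degrees $-1$ and $0$, so the perverse spectral sequence degenerates. Hence each perverse cohomology sheaf $P$ of $K$ has $\chi(B,P)=0$. But $\chi(B,P)$ is the sum of $-\chi(B)=1$ times the generic rank of $P$ and of the dimensions of its spaces of vanishing cycles. So $K$ vanishes generically. Since $\Bbbk$ is arbitrary, the general fibers are acyclic.

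By Theorem \ref{thm:C3} they are isomorphic to $\C^2$ or have $\kappa=1$, and in the second case they are $\C^*$-fibered \cite{GM}. Since $\C$ is uncountable, a dense subset of $\C^3$ is covered by images of non-constant maps $\C^*\to\C^3$ of bounded degree, each contained in a fiber of $f$.

Let $x\in f^{-1}(0)$. Take such maps whose images contain points tending to $x$, and pass to a limit stable map to $\PP^3$ with the two marked points $0$ and $\infty$. The limit has a non-constant component $T\cong\PP^1$ passing through $x$, and the affine part of its image lies in $f^{-1}(0)$. At most two points of $T$ are marked or lead to a marked point on another component. A small circle around any other point of $T$ is a limit of circles bounding discs in $\C^*$. By the maximum principle such a point is not mapped to infinity.

So $f^{-1}(0)$ is covered by rational curves with at most two places at infinity, and hence it is not of log general type. The same argument applies to $f^{-1}(b)$.
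\end{proof}

\end{document}
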